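\documentclass[aps,prd,nofootinbib,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}
\allowdisplaybreaks[1]
\newcommand{\dd}{\mathrm{d}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Pz}{\mathcal{P}_\zeta}
\newcommand{\OGR}{\Omega_{\mathrm{GR}}}
\newcommand{\OGW}{\Omega_{\mathrm{GW}}}

\begin{document}
\title{Completely polarized scalar induced gravitational waves from weakly coupled Chern-Simons gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scalar induced gravitational waves (SIGWs) of Chern-Simons (CS) gravity in a radiation-like era, for a general coupling function and a general sound speed $c_s$. Earlier work found a large circular polarization when the CS parameter $z_0k$ is of order unity, which is where the effective theory breaks down. We show that the polarization is controlled by $z_0k/(1-c_s^2)$ instead. If the curvature spectrum has a power-law tail steeper than $k^{-4}$, the polarization of the ultraviolet tail of the SIGWs tends to a universal function, which reaches $100\%$ at $z_0k=1-c_s^2$. For a nearly luminal sound speed it exceeds $50\%$ over more than a decade in frequency, at arbitrarily weak coupling. For a general coupling function it is fixed, in this limit, by a Fourier transform of the coupling history. A bound valid for every Gaussian spectrum shows that the threshold $z_0k\sim1-c_s^2$ cannot be lowered, except in dips of the signal. For a canonical scalar field, the CS contribution to the energy density can exceed that of general relativity by an arbitrarily large factor, far below the ghost scale.
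\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves (GWs) reach us almost undisturbed from the early universe. One source is always present, since curvature perturbations generate tensor modes at second order when they reenter the horizon \cite{Ananda,Baumann}. In general relativity (GR), the spectrum of these scalar induced gravitational waves (SIGWs) is known semianalytically for radiation \cite{Espinosa,Kohri}, and also for a general equation of state and sound speed \cite{Domenech19,Domenech21,Balaji}. For Gaussian curvature perturbations, GR produces the two helicities equally. A circular polarization would therefore point to parity violation in the primordial trispectrum \cite{GarciaSaenz,Ragavendra} or in gravity itself.

The best studied parity-violating (PV) correction to GR is the Chern-Simons (CS) term \cite{Lue,Jackiw,Alexander}. It multiplies the kinetic terms of the two helicities by $z^{R,L}=1\mp k\ell(\eta)$, where the comoving length $\ell$ is set by the coupling function. One helicity becomes a ghost for $k|\ell|>1$ \cite{Dyda}, so the theory is reliable only for $k|\ell|\ll1$. We call this regime weak coupling.

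Zhang, Feng and Gao \cite{ZFG} computed the SIGWs of CS gravity in the radiation era, with a coupling tuned so that $\ell$ equals a constant $z_0$. They found a degree of circular polarization $\Pi$ of order unity when $z_0k$ is of order unity, and concluded that the CS term never dominates the energy density. The calculation was extended to inflation, where the effect is small \cite{FZG23}, to the chiral scalar-tensor theory \cite{FZG24}, and to ghost-free PV scalar-tensor Lagrangians \cite{FFG}. The radiation-era spectra of Refs.~\cite{ZFG,FZG24,FFG} all assume a time independent $z^A$ and the transfer function for $c_s^2=1/3$. It is also known that $\Pi$ decreases linearly with frequency in the infrared tail of causal sources \cite{Chabour}. These results leave open whether the CS term can polarize the SIGWs strongly, over a broad band, at weak coupling.

In this work we show that it can. We reduce the second-order source exactly, for any coupling function, to an expression in which the GR and CS parts form a single factor. We then apply it to the ultraviolet tail of the SIGWs, which is produced by one long and one short scalar mode, as is known in GR \cite{Atal}. There one helicity is absent when $z^A=c_s^2$. This gives the universal polarization \eqref{Pitail}, and its extension \eqref{Pigen} to time dependent $\ell$. Both are of order unity at arbitrarily weak coupling if $c_s$ is close to one. For constant $\ell$ we also prove the converse bound \eqref{bound}, and we find that the CS term can dominate the energy density when $c_s=1$, Eq.~\eqref{dom}.

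The plan of the paper is the following. Section \ref{II} introduces the model and expands its action. In section \ref{III} we derive the spectrum of the SIGWs and the bound on its polarization. Section \ref{IV} treats curvature spectra with an ultraviolet tail, and section \ref{V} concludes. The kernel and two estimates are worked out in the appendices.

\section{Chern-Simons modified gravity}\label{II}

We take the action
\begin{equation}\label{action}
S=\frac{1}{2\kappa^2}\int\dd^4x\sqrt{-g}\left[R+\frac14\vartheta(\varphi)\,{}^*\!RR\right]+\int\dd^4x\sqrt{-g}\,P(X,\varphi),
\end{equation}
where $\kappa^2=8\pi G$, $X=-\frac12(\nabla\varphi)^2$ and ${}^*\!RR=\frac12\varepsilon^{\rho\sigma\alpha\beta}R^{\mu\nu}{}_{\alpha\beta}R_{\mu\nu\rho\sigma}$. The scalar field has pressure $P$, energy density $\rho=2XP_X-P$ and sound speed $c_s^2=P_X/(P_X+2XP_{XX})$.

The CS term does not affect the background. A radiation-like era, with $P=\rho/3$ and $a\propto\eta$, can have any constant $0<c_s\le1$. An example is
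\begin{equation}\label{family}
P=MX^r-V(\varphi),\qquad c_s^2=\frac1{2r-1},\qquad r\ge1 .
\end{equation}
The relation $2rMX^r=4\rho/3\propto\eta^{-4}$ fixes a monotonic $\varphi(\eta)$, and $V=(1-r/2)MX^r$ then fixes the potential. The case $r=2$ is a radiation fluid, and $r=1$ is a canonical field with an exponential potential.

In the Newtonian gauge we write
\begin{equation}
\dd s^2=a^2\left[-e^{2\Phi}\dd\eta^2+e^{-2\Phi}(e^{\gamma})_{ij}\dd x^i\dd x^j\right],\qquad\gamma_{ij}=\tfrac12h_{ij},
\end{equation}
where $h_{ij}$ is transverse, traceless and of second order. The two potentials are equal because there is no linear anisotropic stress. A prime will denote $\partial_\eta$, and
\begin{equation}
\mathcal H=\frac{a'}a,\qquad\beta=\mathcal H^2-\mathcal H',\qquad\tau=\frac{\delta\varphi}{\varphi'} .
\end{equation}

Our results depend on the relative coefficient of the quadratic and cubic CS terms, so we derive the two together. The density $\sqrt{-g}\,{}^*\!RR$ is conformally invariant. We may thus use the metric $-N^2\dd\eta^2+(e^\gamma)_{ij}\dd x^i\dd x^j$, with $N=e^{2\Phi}$. In terms of the electric and magnetic parts of the Weyl tensor \cite{Alexander},
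\begin{equation}
{}^*\!RR=-16\,\mathsf E^{ij}\mathsf B_{ij},\qquad\mathsf B_{ij}=\epsilon_{kl(i}D^kK_{j)}{}^{l},
\end{equation}
where $K_{ij}$ is the extrinsic curvature and the overall sign is a choice of orientation. Hence $\kappa^2\mathcal L_{\rm CS}=-2\vartheta N\mathsf E^{ij}\mathsf B_{ij}$.

For $\gamma_{ij}=0$ we have $\mathsf B_{ij}=0$, so the linear scalar perturbations are those of GR. At this order $\mathsf E_{ij}$ is the traceless part of $\partial_i\partial_jN/(2N)$. Since $K_{ij}=\gamma'_{ij}/(2N)$ at first order in $\gamma_{ij}$, the term linear in $\gamma_{ij}$ is
\begin{equation}\label{lin}
\kappa^2\mathcal L_{\rm CS}=-\tfrac12\,\vartheta\,\partial_i\partial_jN\,\epsilon_{ikl}\partial_k\!\left(\gamma'_{lj}/N\right).
\end{equation}
For homogeneous $\vartheta$ this is a spatial divergence. Only $\delta\vartheta=\vartheta'\tau$ contributes, and the cubic term is $-\vartheta'\tau\,\partial_i\partial_j\Phi\,(\curl\gamma')_{ij}$, where $(\curl\gamma)_{ij}=\epsilon_{ikl}\partial_k\gamma_{lj}$. The term quadratic in $\gamma_{ij}$ follows from $N=1$, $\mathsf E=-\frac14(\gamma''+\nabla^2\gamma)$ and $\mathsf B=\frac12\curl\gamma'$.

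Integrating by parts and adding the standard GR terms \cite{Domenech21}, we find
\begin{align}\label{L}
\kappa^2\mathcal L={}&\frac18\left[\gamma'_{ij}(a^2-\vartheta'\curl)\gamma'_{ij}-\partial_l\gamma_{ij}(a^2-\vartheta'\curl)\partial_l\gamma_{ij}\right]\nonumber\\
&+a^2\gamma_{ij}\left(\partial_i\Phi\,\partial_j\Phi+\beta\,\partial_i\tau\,\partial_j\tau\right)-(\curl\gamma)_{ij}\left(\vartheta'\partial_i\tau\,\partial_j\Phi\right)' .
\end{align}
For a canonical field these terms were obtained in Refs.~\cite{ZFG,FZG24}.

\section{Scalar induced gravitational waves}\label{III}

\subsection{A general coupling function}

With $\chi=a\Phi$ and $\sigma=a\tau$, the linear equations for a scalar mode of wavenumber $q$ are \cite{Garriga}
\begin{equation}\label{GM}
\chi'=\beta\sigma,\qquad\sigma'=\left(1-\frac{c_s^2q^2}{\beta}\right)\chi .
\end{equation}
We expand $h_{ij}$ in circular polarization tensors $p^A_{ij}$ of unit norm. On them $\curl$ acts as $\lambda^Ak$, with $\lambda^R=1$ and $\lambda^L=-1$. Define
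\begin{equation}
z^A=1-\lambda^Ak\,\ell(\eta),\qquad\ell=\frac{\vartheta'}{a^2}.
\end{equation}
Variation of Eq.~\eqref{L} gives
\begin{gather}
\left(a^2z^Ah^{A\prime}_{\bm k}\right)'+a^2z^Ak^2h^A_{\bm k}=4\int\frac{\dd^3q_1}{(2\pi)^{3/2}}\,p^{A*}_{ij}q_1^iq_1^j\,S^A,\label{eom}\\
S^A=2\chi_1\chi_2+2\beta\sigma_1\sigma_2-\left[(1-z^A)(\sigma_1\chi_2+\sigma_2\chi_1)\right]',
\end{gather}
where the subscripts refer to the momenta $\bm q_1$ and $\bm q_2=\bm k-\bm q_1$.

Equations \eqref{GM} imply $\sigma_1\chi_2+\sigma_2\chi_1=(\chi_1\chi_2)'/\beta$ and
\begin{equation}
(\sigma_1\chi_2+\sigma_2\chi_1)'=2\chi_1\chi_2+2\beta\sigma_1\sigma_2-\frac{c_s^2(q_1^2+q_2^2)}{\beta}\chi_1\chi_2 .
\end{equation}
The GR and CS sources therefore combine into
\begin{equation}\label{source}
S^A=\left[\frac{z^A}{\beta}(\chi_1\chi_2)'\right]'+\frac{c_s^2(q_1^2+q_2^2)}{\beta}\,\chi_1\chi_2 .
\end{equation}
This identity holds for any background with $\beta\neq0$, any sound speed and any coupling function.

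From now on the era is radiation-like, with constant $c_s$. Then $\beta=2/\eta^2$, and the regular solution of Eqs.~\eqref{GM} is
\begin{equation}
\Phi_{\bm q}=\frac23\,\zeta_{\bm q}\,T(c_sq\eta),\qquad T(\xi)=\frac{3j_1(\xi)}{\xi},\qquad|T|\le1,
\end{equation}
where $\zeta$ is the primordial curvature perturbation. Let $x=k\eta$, $u=q_1/k$, $v=q_2/k$, and
\begin{equation}
s=c_s^2(u^2+v^2),\qquad G(x)=x^2\,T(c_sux)\,T(c_svx).
\end{equation}
We introduce the kernel $I^A$, which vanishes at $x=0$, by
\begin{equation}
h^A_{\bm k}=\frac4{k^2}\int\frac{\dd^3q_1}{(2\pi)^{3/2}}\,p^{A*}_{ij}q_1^iq_1^j\,\zeta_{\bm q_1}\zeta_{\bm q_2}\,I^A(u,v,x).
\end{equation}
Equations \eqref{eom} and \eqref{source} become
\begin{equation}\label{Ieq}
\partial_x(x^2z^A\partial_xI^A)+x^2z^AI^A=\frac29\left[\partial_x(x^2z^A\partial_xG)+s\,x^2G\right].
\end{equation}
The same derivative operator appears on both sides. With $B^A=x\sqrt{z^A}$ and $U^A=B^A(I^A-\frac29G)$, we obtain
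\begin{equation}\label{Ueq}
\partial_x^2U^A+\left(1-\frac{\partial_x^2B^A}{B^A}\right)U^A=\frac29\,\frac{s-z^A}{\sqrt{z^A}}\,xG .
\end{equation}
At late times $G=\mathcal O(x^{-2})$, so the radiation is carried entirely by $U^A$.

We allow every twice continuously differentiable $\ell(\eta)$ that has $\ell'(0)=0$, obeys $k|\ell|<1$, and is constant after some time $\eta_1$. The final constant may be zero. Since $\varphi$ is monotonic, each such history comes from a coupling function $\vartheta(\varphi)$.

The potential $\partial_x^2B^A/B^A$ is then bounded, and it vanishes for $x>x_1=k\eta_1$. Let $F^A$ be the homogeneous solution of Eq.~\eqref{Ueq} that equals $e^{ix}$ for $x>x_1$. The retarded Green's function is $\mathrm{Im}[F^A(x)F^{A*}(\bar x)]\,\Theta(x-\bar x)$. At late times $U^A\to\mathrm{Im}(e^{ix}\alpha^{A*})$, where
\begin{equation}\label{alpha}
\alpha^A(u,v)=\frac29\int_0^\infty\dd x\,F^A(x)\,\frac{s-z^A(x)}{\sqrt{z^A(x)}}\,xG(x).
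\end{equation}

For Gaussian $\zeta$ with spectrum $\Pz$, Wick's theorem gives the usual expression \cite{Kohri}
\begin{gather}
\mathcal P^A_h=4\int_0^\infty\dd u\int_{|1-u|}^{1+u}\dd v\,\mathcal J\,(I^A)^2\,\Pz(uk)\Pz(vk),\\
\mathcal J=\left[\frac{4u^2-(1+u^2-v^2)^2}{4uv}\right]^2\le1 .
\end{gather}
The Hamiltonian of Eq.~\eqref{L} gives the fractional energy density $\Omega^A=z^Ax^2\overline{\mathcal P_h^A}/48$, where the overline is an average over oscillations.\footnote{Reference \cite{ZFG} defines $\OGW$ and $\Pi$ without the factor $z^A$. We keep it because $a^2z^A\overline{\mathcal P^A_h}$ is the adiabatic invariant, which survives when the coupling is switched off slowly. Omitting it changes $\Pi$ by $\mathcal O(k\ell)$ and does not move the points where $|\Pi|=1$.} Since $z^Ax^2\overline{(I^A)^2}\to|\alpha^A|^2/2$, the late-time result is
\begin{equation}\label{Omega}
\Omega^A(k)=\frac1{24}\int_0^\infty\dd u\int_{|1-u|}^{1+u}\dd v\,\mathcal J\,|\alpha^A|^2\,\Pz(uk)\Pz(vk).
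\end{equation}
No expansion in $\ell$ has been made. The total energy density and the degree of circular polarization are
\begin{equation}
\OGW=\Omega^R+\Omega^L,\qquad\Pi=\frac{\Omega^R-\Omega^L}{\Omega^R+\Omega^L}.
\end{equation}

\subsection{A constant Chern-Simons length}

Let $\ell=z_0>0$ and $\epsilon=z_0k<1$. A negative $z_0$ exchanges the helicities. Now $F^A=e^{ix}$, and appendix \ref{A} gives
\begin{gather}
\alpha^A=\frac{s-z^A}{\sqrt{z^A}}\,\frac{Q(y)}{c_s^4u^2v^2},\qquad y=\frac{s-1}{2c_s^2uv},\label{kernel}\\
Q(y)=\frac y2\ln\left|\frac{1+y}{1-y}\right|-1+\frac{i\pi}2\,y\,\Theta(1-|y|).\label{Q}
\end{gather}
For $z^A=1$ this is the known GR kernel \cite{Kohri,Balaji}.

Two remarks relate this result to earlier work. First, Refs.~\cite{ZFG,FZG24} combine a canonical field with the transfer function for $c_s^2=1/3$. By Eqs.~\eqref{GM} a canonical field has $c_s=1$, so we compare their CS results with the member $r=2$ of the family \eqref{family}. Second, for $c_s^2=1/3$ the CS source in Eq.~\eqref{Ieq} agrees with that of Ref.~\cite{FZG24}. The earlier expression in Ref.~\cite{ZFG} contains additional factors of $u$ and $v$, and agrees with both at $u=v=1$.

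The dependence on the coupling can be separated from the curvature spectrum. Define the positive measure
\begin{equation}\label{nu}
\dd\nu_k=\frac{\mathcal J\,|Q(y)|^2}{24\,c_s^8u^4v^4}\,\Pz(uk)\Pz(vk)\,\dd u\,\dd v,
\end{equation}
which does not contain $z_0$. Then
\begin{equation}\label{Onu}
\Omega^A=\frac1{z^A}\int(s-z^A)^2\dd\nu_k,\qquad\OGR=2\int(s-1)^2\dd\nu_k,
\end{equation}
where $\OGR$ is the total energy density for $z_0=0$. The sum and the difference of the two helicities are
\begin{align}
\OGW&=\OGR+\frac{2\epsilon^2}{1-\epsilon^2}\int s^2\,\dd\nu_k,\label{sum}\\
\Omega^R-\Omega^L&=\frac{2\epsilon}{1-\epsilon^2}\int(s^2-1+\epsilon^2)\,\dd\nu_k .\label{diff}
\end{align}
In particular, $\OGW\ge\OGR$.

\subsection{An upper bound on the polarization}

We keep $\ell=z_0$, take $c_s<1$, and define
\begin{equation}
\Delta=1-c_s^2,\qquad\widehat\Omega(k)=\max\left\{\OGR(k),\ \OGR\big(k\sqrt{1+\Delta/2}\big)\right\}.
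\end{equation}
In appendix \ref{B} we prove that, for every $\Pz\ge0$,
\begin{equation}\label{mass}
\int\dd\nu_k\le\frac{32}{\Delta^2}\,\widehat\Omega(k).
\end{equation}
The Cauchy-Schwarz inequality and Eq.~\eqref{Onu} then give $\int|s-1|\,\dd\nu_k\le4\widehat\Omega/\Delta$. We insert $s^2-1=(s-1)^2+2(s-1)$ in Eq.~\eqref{diff} and use $\OGW\ge\OGR$. The result is
\begin{equation}\label{bound}
|\Pi(k)|\le\frac{\epsilon}{1-\epsilon^2}\left(1+\frac{16}{\Delta}+\frac{64\epsilon^2}{\Delta^2}\right)\frac{\widehat\Omega(k)}{\OGR(k)} .
\end{equation}

The last factor equals one at the maximum of the GR spectrum and along a decreasing tail. For $z_0k\ll1-c_s^2$, a large polarization is thus confined to deep dips of the signal. A monochromatic curvature spectrum has such a dip at $s=1$. There $|\Pi|$ reaches unity for any $\epsilon$, but only in a window of relative width $\mathcal O(\epsilon)$, in which $\OGW=\mathcal O(\epsilon^2)$. We show next that $z_0k\sim1-c_s^2$ suffices for a large polarization over a broad band.

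\section{Curvature spectra with an ultraviolet tail}\label{IV}

Consider a spectrum peaked near $k_p$, of the form
\begin{equation}\label{spec}
\Pz(q)=\mathcal A_\zeta\,f(q/k_p),\qquad 0<\lim_{\xi\to\infty}\xi^nf(\xi)<\infty,
\end{equation}
where $f\ge0$ is bounded and otherwise arbitrary. Broken power laws are examples. We denote the moments by $m_j=\int\dd\ln q\;q^j\Pz(q)$. The ultraviolet tail is the limit $k_p/k\to0$, taken at fixed $k$, $c_s$ and $\ell(\eta)$.

Let $c_s<1$ and $n>4$. In appendix \ref{A} we show that $\alpha^A$ has a finite limit $\alpha_0^A$ as $(u,v)\to(0,1)$. By symmetry, the integral \eqref{Omega} is twice its part with $u<v$. We split this part at a small fixed $u_0$.

For $u>u_0$, the product of the spectra is at most a constant times $(k_p/k)^{2n}(uv)^{-n}$. The remaining integral converges by the estimate \eqref{growth}. This region therefore contributes $\mathcal O((k_p/k)^{2n})$.

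For $u<u_0$ we set $v=1+ut$, with $|t|\le1$, so that
\begin{equation}
\mathcal J\,\dd u\,\dd v=u^3(1-t^2)^2\,[1+\mathcal O(u)]\,\dd u\,\dd t .
\end{equation}
Now put $u=\xi k_p/k$. The factors $|\alpha^A|^2$ and $\Pz(vk)/\Pz(k)$ are uniformly bounded, and at fixed $\xi$ they tend to $|\alpha_0^A|^2$ and $1$. Since $\xi^3f(\xi)$ is integrable, dominated convergence applies. This region scales as $(k_p/k)^{n+4}$, so the first one is negligible. With $\int_{-1}^1(1-t^2)^2\dd t=16/15$ we find
\begin{equation}\label{tail}
\Omega^A(k)=\frac{m_4}{k^4}\,\Pz(k)\left[\frac4{45}\,|\alpha_0^A|^2+o(1)\right].
\end{equation}
The slope $k^{-n-4}$ is familiar from GR \cite{Atal}. The curvature spectrum enters as a common factor, so it drops out of $\Pi$.

\subsection{Complete polarization}

For $\ell=z_0$, the limit of the kernel \eqref{kernel} is
\begin{equation}\label{alpha0}
\alpha_0^A=\frac43\,\frac{c_s^2-z^A}{\Delta^2\sqrt{z^A}}=\frac43\,\frac{\lambda^A\epsilon-\Delta}{\Delta^2\sqrt{z^A}} .
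\end{equation}
Equation \eqref{tail} then gives our main result,
\begin{equation}\label{Pitail}
\Pi\to-\frac{\epsilon\,(1-c_s^4-\epsilon^2)}{(1-c_s^2)^2+(2c_s^2-1)\,\epsilon^2},\qquad\epsilon=z_0k .
\end{equation}
The right-handed amplitude vanishes, and $\Pi\to-1$, at
\begin{equation}
k_*=\frac{1-c_s^2}{z_0},
\end{equation}
which is always below the ghost scale $1/z_0$. For a radiation fluid, $\Pi\to-\epsilon(8-9\epsilon^2)/(4-3\epsilon^2)$ and $z_0k_*=2/3$.

For $\Delta\ll1$ and fixed $k/k_*$, Eq.~\eqref{Pitail} becomes
\begin{equation}\label{lorentz}
\Pi\to-\frac{2kk_*}{k^2+k_*^2}+\mathcal O(\Delta).
\end{equation}
The leading term has magnitude at least $4/5$ for $k_*/2\le k\le2k_*$. Its magnitude is at least $1/2$ for $2-\sqrt3\le k/k_*\le2+\sqrt3$, a range of almost a factor of $14$ in frequency. In this whole band $z_0k<4\Delta$, which is arbitrarily small. Together with Eq.~\eqref{bound}, this identifies $z_0k\sim1-c_s^2$ as the threshold for a large polarization outside the dips.

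Equation \eqref{alpha0} has a simple interpretation. A short sound wave converts into a graviton in the presence of a long mode. The two waves stay in phase for a time $1/[(1-c_s)k]$, which produces the common factor $\Delta^{-2}$. The GR vertex is proportional to $\Delta$, while the CS vertex is proportional to $\lambda^A\epsilon$. The GR amplitude $-4/(3\Delta)$ grows as $c_s\to1$, so the large polarization does not come from a suppressed GR signal.

A finite separation of scales is enough, and a power law is not needed. Let $\Pz=\mathcal P_1+\mathcal P_2$, where $\mathcal P_1$ vanishes above $k_p$ and $\mathcal P_2$ is a bounded bump around $k_*$. For $k>2k_p$ the term $\mathcal P_1\mathcal P_1$ vanishes. The term $\mathcal P_2\mathcal P_2$ is negligible for a sufficiently weak bump, because it is quadratic in the height of the bump. In the cross term,
\begin{equation}
|s-c_s^2|\le\delta\equiv2c_s^2\,\frac{k_p}k\left(1+\frac{k_p}k\right).
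\end{equation}
At $k=k_*$ we have $z^R=c_s^2$ and $z^L=c_s^2+2\Delta$. For $\delta<2\Delta$, Eq.~\eqref{Onu} shows that the cross term obeys
\begin{equation}
\frac{\Omega^R}{\Omega^L}\le\frac{1+\Delta}{1-\Delta}\left(\frac{\delta}{2\Delta-\delta}\right)^2,
\end{equation}
whatever the shapes of $\mathcal P_1$ and $\mathcal P_2$. For example, with $c_s^2=0.9$ and $k_*=100\,k_p$, the cross term has $|\Pi|>0.97$ at $z_0k=0.1$.

\subsection{Time dependent Chern-Simons length}

The effect does not rely on the tuning that makes $\ell$ constant. Fix any profile $L(\eta)$ with the regularity assumed in section \ref{III}, and call its late-time value $L_\infty$. Set
\begin{equation}\label{scaling}
\ell(\eta)=\Delta\,(1-c_s)\,L(\eta),\qquad\omega=(1-c_s)\,k .
\end{equation}
Then $k\ell=\Delta\,\omega L(\eta)$. As $\Delta\to0$ at fixed $\omega$, the coupling becomes arbitrarily weak at all times.

In appendix \ref{C} we prove that
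\begin{gather}
\alpha_0^A=\frac4{3\Delta}\left[\lambda^A\,\Xi(\omega)-1\right]+\mathcal O(1),\label{alphagen}\\
\Xi(\omega)=\omega L_\infty-\omega^3\int_0^\infty\dd\eta\;\eta\,[L(\eta)-L_\infty]\,e^{i\omega\eta},\label{Xi}
\end{gather}
uniformly for $\omega$ in any compact subset of $(0,\infty)$. By Eq.~\eqref{tail}, the polarization of the tail is
\begin{equation}\label{Pigen}
\Pi\to-\frac{2\,\mathrm{Re}\,\Xi(\omega)}{1+|\Xi(\omega)|^2}+\mathcal O(\Delta).
\end{equation}
For constant $L$ we recover Eq.~\eqref{lorentz}.

The function $\mathrm{Re}\,\Xi$ is analytic in $\omega$. Suppose that it vanishes identically. Its term linear in $\omega$ then gives $L_\infty=0$, and uniqueness of the cosine transform gives $L=0$. Hence every nonzero profile leaves a finite polarization in the weak coupling limit, except at isolated frequencies.

The exponential couplings of Ref.~\cite{ZFG} lead to power laws $\ell\propto\eta^p$, and the case solved there is $p=0$. For $p\ne0$ a pure power law reaches the ghost scale at early or late times. We therefore cut off $L=L_*\eta^p$ smoothly at both ends, and remove the cutoffs after the limit $\Delta\to0$. For $p>-2$ the integral in Eq.~\eqref{Xi} tends to its Abel-summed value, which gives
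\begin{equation}
\Xi=L_*\,\Gamma(p+2)\,e^{i\pi p/2}\,\omega^{1-p},\qquad\max_\omega|\Pi|=\left|\cos\frac{\pi p}2\right| .
\end{equation}
A generic exponent $p>-2$ thus gives a polarization of order unity. The case $p=0$ shows that the complete polarization survives when the coupling is switched off slowly.

\subsection{The canonical scalar field}

Finally, we take $c_s=1$ and $\ell=z_0$, which corresponds to the action and coupling of Ref.~\cite{ZFG}. We assume Eq.~\eqref{spec} with $n>2$ and $m_0<\infty$. In this case $|y|\le1$, $\mathcal J=u^2v^2(1-y^2)^2$ and $s-1=2uvy$, so that
\begin{equation}
\dd\nu_k=\frac{(1-y^2)^2\,|Q(y)|^2}{24\,u^2v^2}\,\Pz(uk)\Pz(vk)\,\dd u\,\dd v .
\end{equation}
The factor $(1-y^2)^2|Q|^2$ is bounded, and $y\to t$ when $v=1+ut$ and $u\to0$.

We repeat the argument that led to Eq.~\eqref{tail}. The region $u>u_0$ again contributes $\mathcal O((k_p/k)^{2n})$, and dominated convergence in the region $u<u_0$ gives
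\begin{equation}
\int s^2\dd\nu_k\simeq\frac{C_0}{12}\,m_0\,\Pz(k),\qquad\OGR\simeq\frac{2C_2}3\,\frac{m_2}{k^2}\,\Pz(k).
\end{equation}
Here $C_j=\int_{-1}^1\dd t\;t^j(1-t^2)^2|Q(t)|^2$, and both constants are positive. The relative errors vanish as $k_p/k\to0$ and do not depend on $z_0$. Equation \eqref{sum} now yields
\begin{equation}\label{dom}
\frac{\OGW-\OGR}{\OGR}\simeq\frac{C_0}{4C_2}\,\frac{m_0}{m_2}\,\frac{z_0^2k^4}{1-z_0^2k^2}.
\end{equation}

Since $m_2/m_0\propto k_p^2$, the CS term dominates in the range $\sqrt{k_p/z_0}\ll k\ll1/z_0$, which is wide when $z_0k_p\ll1$. At any fixed $z_0k>0$, the ratio \eqref{dom} grows without bound as $k_p/k\to0$. The slope of the tail changes from $k^{-n-2}$ to $k^{-n+2}$. The conclusion of Ref.~\cite{ZFG} that the CS term never dominates therefore fails for a canonical field with its own transfer function. The dominant signal is only weakly polarized, because $s\to1$ in Eq.~\eqref{Onu} gives $\Pi\to z_0k$ in this limit.

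\section{Conclusion}\label{V}

We derived the spectrum of the SIGWs in CS gravity for a general coupling function and sound speed, Eqs.~\eqref{alpha} and \eqref{Omega}. The GR and CS sources enter through the single factor $c_s^2(u^2+v^2)-z^A$. As a consequence, the ultraviolet tail has the universal polarization \eqref{Pitail}, which is complete at $z_0k=1-c_s^2$. A nearly luminal sound speed gives a polarization of order unity over a broad band, arbitrarily far below the ghost scale, and this remains true for time dependent couplings. For constant $\ell$, the bound \eqref{bound} shows that a parametrically weaker coupling cannot do the same. For a canonical field, the CS term can dominate the energy density at weak coupling.

These results hold at the leading order of cosmological perturbation theory, for Gaussian perturbations and without dissipation. The weak coupling effect needs an era dominated by a field with $c_s$ close to one. For an ordinary radiation fluid, complete polarization of the tail requires $z_0k=2/3$. The polarized band also lies well above the peak frequency, where the signal is reduced according to Eq.~\eqref{tail}, and we have not assessed its detectability. If it were observed, Eq.~\eqref{Pigen} would relate its frequency dependence directly to the history of the CS coupling.

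\appendix

\section{The integral kernel}\label{A}

The addition theorem for spherical Bessel functions gives
\begin{equation}
j_1(c_sux)\,j_1(c_svx)=\frac12\int_{-1}^1\dd t\;t\,j_0(wx),\qquad w^2=s-2c_s^2uv\,t .
\end{equation}
We insert a factor $e^{-0^+x}$, which does not change the value of a convergent integral, and use $\int_0^\infty\dd x\,x\,j_0(wx)\,e^{i(1+i0)x}=1/(w^2-1-i0)$. Since $G=9j_1(c_sux)j_1(c_svx)/(c_s^2uv)$,
\begin{equation}
\int_0^\infty\dd x\,xG\,e^{ix}=\frac{9}{4c_s^4u^2v^2}\int_{-1}^1\frac{t\,\dd t}{y-t-i0}=\frac{9\,Q(y)}{2c_s^4u^2v^2},\qquad y\ne\pm1 .
\end{equation}
This proves Eq.~\eqref{kernel}.

For a general $\ell(\eta)$, let $z^A_\infty$ be the late-time value of $z^A$. Subtracting the constant case from Eq.~\eqref{alpha}, we have
\begin{equation}\label{split}
\alpha^A=\frac{s-z_\infty^A}{\sqrt{z^A_\infty}}\,\frac{Q(y)}{c_s^4u^2v^2}
+\frac29\int_0^{x_1}\dd x\left[F^A\,\frac{s-z^A}{\sqrt{z^A}}-e^{ix}\,\frac{s-z^A_\infty}{\sqrt{z^A_\infty}}\right]xG .
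\end{equation}
The second term is continuous in $(u,v)$, including at $u=0$. It is bounded by a constant times $1+s$, because $|G|\le x^2$.

For $c_s<1$ and $(u,v)\to(0,1)$, we have $y\to-\infty$ and $Q=1/(3y^2)+\mathcal O(y^{-4})$. Hence $Q/(c_s^4u^2v^2)\to4/(3\Delta^2)$. This proves that the limit $\alpha_0^A$ exists, and it gives Eq.~\eqref{alpha0} for constant $\ell$.

For $u,v\ge u_0$, Eq.~\eqref{split} implies
\begin{equation}\label{growth}
|\alpha^A|\le\mathrm{const}\times(1+s)\,(1+|Q(y)|).
\end{equation}
Since $y\pm1=[c_s^2(u\pm v)^2-1]/(2c_s^2uv)$, the function $Q$ has only logarithmic singularities and logarithmic growth. The domain is contained in the strip $|u-v|\le1$. Thus $\mathcal J|\alpha^A|^2(uv)^{-n}$ is integrable over $u,v\ge u_0$ for $n>5/2$.

\section{Proof of the inequality \eqref{mass}}\label{B}

We need two properties of $Q$. For $|y|<1$, put $\theta=\operatorname{artanh}|y|$. Then
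\begin{equation}
|Q|^2=(1-|y|\theta)^2+\frac{\pi^2y^2}4=1+|y|\left[\left(\theta^2+\frac{\pi^2}4\right)\tanh\theta-2\theta\right].
\end{equation}
The first term of the positive series $\tanh\theta=\sum_{j\ge0}2\theta/[\theta^2+(j+\frac12)^2\pi^2]$ shows that the square bracket is nonnegative. For $|y|\le1/3$, the first form is at most $1+\pi^2/36$. Therefore
\begin{equation}\label{Qb}
|Q|^2\ge1\quad\text{for }|y|\le1,\qquad|Q|^2\le\frac43\quad\text{for }|y|\le\frac13 .
\end{equation}

We label the scalar pairs by $(q_1,q_2)$. Let $b=(q_1^2+q_2^2)/(2q_1q_2)$, and let $\mu$ be the cosine of the angle between the two momenta. Then $k^2=2q_1q_2(b+\mu)$ and $\mathcal J=u^2v^2(1-\mu^2)^2$. It follows that
\begin{gather}
\mu=-\frac bs\,(s-c_s^2),\qquad y=\frac bs\,(s-1),\label{muy}\\
\dd\nu_k=\frac{k^2(1-\mu^2)^2|Q(y)|^2}{24\,c_s^8\,q_1q_2}\,\Pz(q_1)\Pz(q_2)\,\dd\ln q_1\,\dd\ln q_2,\qquad|\mu|\le1 .\label{nuq}
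\end{gather}

The pairs with $|s-1|>\Delta/4$ contribute at most $(16/\Delta^2)\int(s-1)^2\dd\nu_k=8\,\OGR(k)/\Delta^2$ to $\int\dd\nu_k$.

Now take a pair with $|s-1|\le\Delta/4$. Then $s-c_s^2\ge3\Delta/4$, so Eq.~\eqref{muy} and $|\mu|\le1$ give $b/s\le4/(3\Delta)$ and $|y|\le1/3$. Consider the same pair at $\tilde k=k\sqrt{1+\Delta/2}$, where $\tilde s=s/(1+\Delta/2)$. From $1-\Delta/4\le s\le1+\Delta/4$ and $0<\Delta<1$ we obtain
\begin{equation}
c_s^2\le\tilde s\le1-\frac\Delta6,\qquad|\tilde y|=\frac bs\left(1+\frac\Delta2-s\right)\le1 .
\end{equation}
Since $\tilde k>k$ and $\tilde s\ge c_s^2$, we have $\mu\le\tilde\mu\le0$. The pair therefore also contributes at $\tilde k$, with $1-\tilde\mu^2\ge1-\mu^2$. Equations \eqref{Qb} and \eqref{nuq} show that, on these pairs,
\begin{equation}
\dd\nu_k\le\frac43\,\dd\nu_{\tilde k}\le\frac{48}{\Delta^2}\,(\tilde s-1)^2\,\dd\nu_{\tilde k}.
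\end{equation}
They contribute at most $24\,\OGR(\tilde k)/\Delta^2$. Adding the two contributions proves Eq.~\eqref{mass}.

\section{The nearly luminal limit}\label{C}

We evaluate Eq.~\eqref{split} at $(u,v)=(0,1)$ with the scaling \eqref{scaling}. Here
\begin{equation}
s-z^A=\Delta\,(\lambda^A\omega L-1),\qquad xG=\frac3{c_s^3}\left(\sin c_sx-c_sx\cos c_sx\right).
\end{equation}
Also $k=\omega(1+c_s)/\Delta$, so $x_1=\mathcal O(\Delta^{-1})$. The first term of Eq.~\eqref{split} equals
\begin{equation}\label{first}
\frac4{3\Delta}\left(\lambda^A\omega L_\infty-1\right)+\mathcal O(1).
\end{equation}

Each $x$ derivative of $z^A=1-\lambda^A\Delta\,\omega L(x/k)$ brings a factor $1/k$, and $L'(\eta)/\eta$ is bounded. Hence $\partial_x^2B^A/B^A=\mathcal O(\Delta^3)$ on $[0,x_1]$. The function $F^A$ obeys
\begin{equation}
F^A(x)=e^{ix}+\int_x^{x_1}\dd\bar x\,\sin(\bar x-x)\,\frac{\partial_{\bar x}^2B^A}{B^A}\,F^A(\bar x),
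\end{equation}
and Gronwall's inequality gives $F^A=e^{ix}+\mathcal O(\Delta^2)$.

Moreover, $\sqrt{z^A}=1+\mathcal O(\Delta)$ and $\Delta\int_0^{x_1}|xG|\,\dd x=\mathcal O(\Delta^{-1})$. Replacing $F^A$ by $e^{ix}$ and the square roots by one therefore causes an error $\mathcal O(1)$. The second term of Eq.~\eqref{split} becomes
\begin{equation}
\frac29\,\lambda^A\Delta\,\omega\int_0^{x_1}\dd x\,(L-L_\infty)\left[\frac3{c_s^3}\,e^{ix}\sin c_sx-\frac{3x}{2c_s^2}\,e^{i(1+c_s)x}-\frac{3x}{2c_s^2}\,e^{i(1-c_s)x}\right]+\mathcal O(1).
\end{equation}
The first term in the bracket contributes $\mathcal O(\Delta x_1)=\mathcal O(1)$. So does the second after one integration by parts, because $x(L-L_\infty)$ vanishes at both ends and has a uniformly bounded $x$ derivative. In the third term $(1-c_s)x=\omega\eta$, and its contribution is
\begin{equation}
-\frac{\lambda^A(1+c_s)^2}{3c_s^2\,\Delta}\,\omega^3\int_0^{\eta_1}\dd\eta\;\eta\,(L-L_\infty)\,e^{i\omega\eta}.
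\end{equation}
Since $(1+c_s)^2/c_s^2=4+\mathcal O(\Delta)$, adding this to Eq.~\eqref{first} proves Eq.~\eqref{alphagen}. All the estimates are uniform for $\omega$ in a compact subset of $(0,\infty)$.

\end{document}
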